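\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[top=1in,bottom=1.25in,left=1.25in,right=1.25in]{geometry}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem*{theorem2}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{hypothesis}[lemma]{Hypothesis}
\newtheorem{remarks}[lemma]{Remarks}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\fu}{\mathfrak u}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fo}{\mathfrak o}
\newcommand{\fp}{\mathfrak p}
\newcommand{\m}{\mathfrak m}
\newcommand{\cH}{\mathcal H}
\newcommand{\cU}{\mathcal U}
\newcommand{\cS}{\mathcal S}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cZ}{\mathcal Z}
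\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\B}{\mathscr B}
\newcommand{\Gm}{\mathbb G_m}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Par}{par}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}
\title[The inertial correspondence in positive depth]{The inertial correspondence for $K$-types of positive depth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\setlength{\parindent}{0pt}
\setlength{\parskip}{6pt}

\begin{abstract}
Let $G$ be a tamely ramified $p$-adic group, with $p$ odd and subject to a mild condition, and let $r>0$. We attach a character of a regular centralizer to every irreducible representation of depth at most $r$ of every point stabilizer in $G$, and prove that those which occur in one irreducible representation of $G$ all have the same parameter. For quasi-split $G$ each parameter belongs to a unique generic $K$-type, and two generic representations of depth at most $r$ share a $K$-type of depth at most $r$ exactly when their parameters agree. This gives a theory of Lusztig series for reductive groups over finite local rings. When $p$ does not divide the order of the Weyl group, we compute the wild part of the parameter from the Langlands parameter.
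\end{abstract}
\maketitle

\section{Introduction}

Let $G=\mathbf G(F)$, where $\mathbf G$ is a connected reductive group over a non-archimedean local field $F$ of residual characteristic $p$. The stabilizer $K_x$ of a point $x$ of the enlarged building of $G$ is compact and open, and every maximal compact subgroup of $G$ is of this form. By a \emph{$K$-type} we mean a pair $(x,\tau)$ with $\tau$ an irreducible smooth complex representation of $K_x$. It has \emph{depth at most $r$} if $\tau$ is trivial on the Moy--Prasad subgroup $G_{x,r+}$. This paper is about the following question: if an irreducible representation $\pi$ of $G$ contains $(x,\tau)$, what does this tell us about $\pi$ and its Langlands parameter?

Latham \cite{La} classified the $K$-types which determine a depth-zero supercuspidal representation up to unramified twist. He deduced an inertial Langlands correspondence for the representations of DeBacker and Reeder, and asked for a more general one. Nie \cite{Nie} has now shown that every Bernstein component has a type, while Latham and Nevins \cite{LN1,LN2} have shown that the strong form of the unicity of types fails in positive depth, and that a great many $K$-types are shared by different components. An inertial correspondence defined on \emph{all} $K$-types must therefore identify some inertial parameters with one another. The problem is to identify no more than is necessary.

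In depth zero, the natural invariant is the Lusztig series \cite{DL}. In positive depth, Moy and Prasad \cite{MP} proved that the unrefined minimal $K$-types of $\pi$ are associate. Bhattacharya and Chen \cite{BhC} and Chen, DeBacker and Tsai \cite{CDT} turned this into a parameter on the last ramification group. These invariants see only the restriction of $\tau$ to $G_{x,r}/G_{x,r+}$, and are trivial once $r$ exceeds the depth of $\pi$. We construct an invariant which uses the whole of $\tau$, and show that it cannot be improved on generic representations.

We work under Hypothesis \ref{hyp}. This allows every tame group when $p$ is odd and very good, and every tame form of a general linear, symplectic or special orthogonal group when $p$ is odd. The field $F$ may have either characteristic. The prime $p$ may divide the order of the Weyl group, so that $G$ may have supercuspidal representations which do not arise from Yu's construction.

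For each real $r>0$ we define a finite set $\cP_r$, depending only on the quasi-split inner form of $\mathbf G$. An element of $\cP_r$ is a point of the Kostant slice, known to a prescribed precision, together with a character of a compact subgroup of its centralizer (Definition \ref{def:par}).

\begin{theorem2}[The unicity of the parameter]
Every $K$-type of depth at most $r$ has a parameter in $\cP_r$, given by Proposition \ref{prop:par}. All of the $K$-types of depth at most $r$ which occur in one irreducible representation of $G$, at whichever points of the building, have the same parameter.
\end{theorem2}

Each irreducible representation of depth at most $r$ thus has a parameter, and this depends only on its Bernstein component. Suppose now that $G$ is quasi-split, and let $\xi$ be the generic character of a maximal unipotent subgroup $U$ defined by a pinning. There is a point $o$ of the building adapted to $\xi$ and $r$. We call $(o,\tau)$ \emph{generic} if $\tau$ contains $\xi|_{U\cap K_o}$.

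\begin{theorem2}[The unicity of generic $K$-types]
Each element of $\cP_r$ is the parameter of exactly one generic $K$-type of depth at most $r$, and of at least one $\xi$-generic representation. Each $\xi$-generic irreducible representation of depth at most $r$ contains exactly one of these $K$-types. Two such representations have a $K$-type of depth at most $r$ in common if and only if they have the same parameter.
\end{theorem2}

In particular, sharing a $K$-type of depth at most $r$ is a \emph{transitive} relation on $\xi$-generic representations. If $\mathcal G$ is a reductive group over the ring of integers $\fo$, and $n\geq2$, the theorem partitions all irreducible representations of $\mathcal G(\fo/\fp^n)$ into series. As for Lusztig series in groups with connected centre over a finite field, each series contains exactly one constituent of the Gelfand--Graev representation.

\begin{theorem2}[The inertial Langlands correspondence]
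Suppose that $p$ does not divide the order of the Weyl group, and let $\pi$ be irreducible of depth at most $r$. The wild part of the parameter of $\pi$ is given by an explicit formula, and depends only on the wild inertial Langlands parameter of $\pi$. If the depth of $\pi$ is less than $r$, the remaining part is given by the central character.
\end{theorem2}

Let us describe the proofs. The irreducible representations of $K_x$ have not been classified, and we do not classify them. The restriction of $\tau$ to $G_{x,r/2}$ determines an approximate coadjoint orbit of elements $X$. The stabilizer of $X$ can be very complicated, but a lemma of Ng\^o \cite{Ngo} provides a homomorphism into its centre from an abelian group which depends only on the invariants of $X$. Schur's lemma then gives a character of this group. There are two difficulties. The first is that $X$ is only approximate, so we must know that the character changes with $X$ by a rule which is the same for all $x$ and $X$. This follows from an identity of differential forms (Lemma \ref{lem:form}). The second is that the Heisenberg representations at two points of the building need not correspond. We show that the regular centralizer acts trivially on the discrepancy between them (Lemma \ref{lem:near}).

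Several ingredients have earlier sources. The description of \emph{regular} representations of hyperspecial subgroups by characters of centralizers is due to Hill and others; see \cite{Hill,KOS,SS,Ta}. Its relation to the Gelfand--Graev representation for $\mathbf{GL}_N$ and $\mathbf{SL}_N$ is in \cite{PS}. Yun \cite{Yun} used Ng\^o's homomorphism at parahoric level, and Ben-Zvi and Gunningham \cite{BG} quantized it for complex groups. Our sign character is of the kind used in \cite{DS,FKS}, and the averaging in Lemma \ref{lem:whit} goes back to Rodier \cite{Ro}. Where an exponential map is available, Howe's Kirillov theory \cite{Ho} suggests the invariants of $X$ as the wild part of the parameter.

\section{Notation}

Let $v$ be the normalized valuation of $F$, let $\fo\supset\fp$ be its ring of integers and maximal ideal, and put $k=\fo/\fp$. Fix a character $\psi$ of $F$ which is trivial on $\fp$ but not on $\fo$; we also view it as a character of $k$. Representations are smooth and complex. We write $\g$ for the Lie algebra of $G$, and $gX$ for the coadjoint action on $\g^*$.

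Throughout, \emph{$r>0$ is a fixed real number and $s=r/2$}. Let $\cT_r(G)$ be the set of $K$-types of depth at most $r$, with $\tau$ taken up to isomorphism. Let $\Irr_r(G)$ be the set of irreducible representations of $G$ which contain one of these, that is, those of depth at most $r$.

\begin{hypothesis}\label{hyp}
The group $\mathbf G$ splits over a tamely ramified extension. The prime $p$ is odd, is good for $\mathbf G$, and does not divide the order of $\pi_1(\mathbf G_{\mathrm{der}})$. The adjoint representation of the split form of $\mathbf G$ over $\mathbb Z_p$ is self-dual.
\end{hypothesis}

Let $L/F$ be a finite tame Galois extension splitting $\mathbf G$, which we enlarge when necessary, and put $\Sigma=\Gal(L/F)$. There is a $\beta\in\fo_L$ of trace $1$. To \emph{average} an object $f$ is to replace it by the $\Sigma$-invariant affine combination $\sum_{\sigma}\sigma(\beta)\sigma(f)$.

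Identify $\mathbf G_L$ with the generic fibre of a pinned split reductive $\fo_L$-group $\cH$, with Lie algebra $\h$. The action of $\Sigma$ on $\mathbf G_L$ differs by inner automorphisms from a semilinear action on $\cH$ which preserves the pinning. The latter defines the quasi-split inner form $H=\cH(L)^\Sigma$. Everything said about $G$ applies also to $H$.

Let $\cU$ be the unipotent radical of the pinned Borel subgroup, $\fu$ its Lie algebra, and $U=\cU(L)^\Sigma$. Let $\eta$ be half the sum of the positive coroots, a cocharacter of the adjoint group. Let $e\in\h^*$ be equal to $1$ on the vectors of the pinning, and to $0$ on the other root spaces and on the Cartan subalgebra. We also write $e$ for the homomorphism $\cU\to\mathbb G_a$ which sums the simple root coordinates. Then $\xi=\psi\circ e$ is a generic character of $U$.

\section{Some Bruhat--Tits theory}

\subsection{Frames and filtrations}

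Let $\B(G)$ be the enlarged building, and let $G_{x,t}$, $\g_{x,t}$, $\g^*_{x,t}$ be the Moy--Prasad filtrations. We refer to \cite{KP,MP} for the facts in this subsection. Under $\psi$, the annihilators of $\g_{x,t}$ and $\g_{x,t+}$ are $\g^*_{x,(-t)+}$ and $\g^*_{x,-t}$.

Choose a complete algebraically closed valued field $\Omega\supset L$ with value group $\mathbb R$ and valuation ring $\cO$. Put $\m_t=\{v\geq t\}$ and $\m_{t+}=\{v>t\}$, and \emph{fix $c\in\Omega$ with $v(c)=r$}. Let $o_0\in\B(H)$ be a point whose stabilizer over $L$ is $\cH(\fo_L)$.

A \emph{frame} at $x\in\B(G)$ is an element $h\in\mathbf G(\Omega)$ which carries $o_0$ to $x$ in the building over $\Omega$. Frames exist because a maximal torus over $\Omega$ acts transitively on its apartment, and they are unique up to $\cH(\cO)$. By tame descent, an $F$-rational element lies in $K_x$, $G_{x,t}$ (for $t>0$), $\g_{x,t}$ or $\g^*_{x,t}$ exactly when its conjugate by $h^{-1}$ lies in
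\[
\cH(\cO),\qquad \ker\bigl(\cH(\cO)\to\cH(\cO/\m_t)\bigr),\qquad \m_t\h(\cO),\qquad \m_t\h^*(\cO)
\]
respectively. The same holds with $t+$ in place of $t$.

Put $o=o_0+r\eta\in\B(H)$. Our convention is that a suitable lift of $\eta(c)^{-1}$ is a frame at $o$.

Say that $y$ is \emph{near} $x$ if $K_y\subset K_x$ and, for $t\in\{s,r\}$, one has
\[
G_{x,t+}\subset G_{y,t+}\subset G_{y,t}\subset G_{x,t},
\]
together with the same inclusions for $\g$. All points in a small ball about $x$ are near $x$. Finally, the decomposition into root subgroups shows that
\begin{equation}\label{eq:convex}
G_{z,r+}\subset G_{x,r+}G_{y,r+}\qquad\text{for }z\in[x,y].
\end{equation}

\subsection{A logarithm to second order}

An \emph{odd chart} on a smooth affine group scheme $\cK$ is a morphism $\lambda:\cK\to\Lie\cK$ with $\lambda(g^{-1})=-\lambda(g)$ whose differential at $1$ is the identity. Since $p$ is odd, one obtains such a chart by splitting $I\to I/I^2$, where $I$ is the augmentation ideal, and then taking the odd part.

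\begin{lemma}\label{lem:log}
Let $\cK$ be a smooth affine $\cO$-group, let $t>0$, and let $g,g'\in\cK(\cO)$ be congruent to $1$ modulo $\m_t$. The class $\ell(g)$ of $\lambda(g)$ modulo $\m_{3t}$ is independent of the odd chart $\lambda$, and $\ell$ commutes with homomorphisms of $\cO$-groups. Moreover
\[
\ell(gg')=\ell(g)+\ell(g')+\tfrac12[\ell(g),\ell(g')].
\]
\end{lemma}

\begin{proof}
Odd charts are coordinate systems on the formal group. In such coordinates a homomorphism is an odd power series, and so has no quadratic term. This proves the first two assertions. The group law has the form $u+w+Q(u,w)+\cdots$ with $Q$ bilinear. The inverse of $u$ is $-u$, so $Q$ is alternating, and hence $2Q(u,w)=[u,w]$.
\end{proof}

We need a rational chart which works on a whole apartment of $\B(G)$. After enlarging $L$, the apartment lies in that of an $L$-split maximal $F$-torus $\mathbf T$. Choose a $\mathbf T$-equivariant odd chart on the $\fo_L$-model attached to a hyperspecial point of the apartment of $\mathbf T_L$. By equivariance, it is integral in a frame at every point of that apartment. The same is true of its Galois conjugates, and so of its average $\lambda:\mathbf G\to\g$. For $x$ in the apartment and $t>0$, this chart maps $G_{x,t}$ bijectively onto $\g_{x,t}$ and induces the Moy--Prasad isomorphisms.

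For $X\in\g^*_{x,-r}$, define a function on $G_{x,s}$ by
\[
\psi_X(g)=\psi\bigl(X(\lambda(g))\bigr).
\]
As $3s>r$, this is independent of $\lambda$ and compatible with conjugation by $G$. If $X$ also lies in $\g^*_{y,-r}$, then the functions defined at $x$ and at $y$ agree on $G_{x,s}\cap G_{y,s}$, since $x$ and $y$ lie in a common apartment.

Let $E_x=\g_{x,s}/\g_{x,s+}$, and write $\bar g\in E_x$ for the image of $g\in G_{x,s}$. The $k$-dual of $E_x$ is $\g^*_{x,-s}/\g^*_{x,(-s)+}$. Let $B_X(u,w)=X([u,w])\bmod\fp$, an alternating form on $E_x$. We write $X\equiv_xX'$ if $X-X'\in\g^*_{x,(-s)+}$.

\begin{lemma}\label{lem:psi}
Let $X\in\g^*_{x,-r}$ and $g,g'\in G_{x,s}$.
\begin{enumerate}[(i)]
\item $\psi_X(gg')=\psi_X(g)\psi_X(g')\psi(\frac12B_X(\bar g,\bar g'))$.
\item If $Y\in\g^*_{x,-s}$, then $B_{X+Y}=B_X$ and $\psi_{X+Y}(g)=\psi_X(g)\psi(Y(\bar g))$.
\item The element $gX-X$ lies in $\g^*_{x,-s}$, and induces $-B_X(\bar g,\cdot)$ on $E_x$.
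\item The map $X\mapsto\psi_X$ identifies $\g^*_{x,-r}/\g^*_{x,-s}$ with the character group of the abelian group $G_{x,s+}/G_{x,r+}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is Lemma \ref{lem:log}, and (ii) is clear. Part (iii) is the first-order expansion of $\Ad(g)$. Part (iv) is the Moy--Prasad isomorphism.
\end{proof}

\section{Regular centralizers}

\subsection{The Kostant slice}

Let $\Gm$ act on $\h^*$ by $t\star X=t\,\eta(t)X$, and on $\cH$ by $t\star g=\eta(t)g\eta(t)^{-1}$. By Hypothesis \ref{hyp} we may identify $\h^*$ with $\h$, and condition (C4) of \cite{Ri} holds on both geometric fibres of $\cH$. By \cite[\S3.1]{Ri}, the module $\fu\cdot e$ is a direct summand of $\fu^\perp$. Averaging a graded projection onto it gives a complement $\mathfrak s$ which is stable under $\Gm$ and $\Sigma$. The \emph{Kostant slice} is $\cS=e+\mathfrak s$. It is contracted to $e$ by $\Gm$. Put
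\[
\cJ=\{(j,a)\in\cH\times\cS\mid ja=a\}.
\]
The following is known; see \cite[\S2.1]{Ngo}, \cite[\S\S3--4]{Ri} and \cite[\S4.2]{BoC}.

\begin{proposition}\label{prop:kostant}
\begin{enumerate}[(i)]
\item The action map $\cU\times\cS\to e+\fu^\perp$ is an isomorphism, and the action map $\cH\times\cS\to\h^*$ is smooth.
\item The group scheme $\cJ\to\cS$ is smooth and commutative.
\item There are unique morphisms $\chi:\h^*\to\cS$ and
\[
\nu:\cZ=\h^*\times_\cS\cJ\to\cH,\qquad (X,j)\mapsto\nu_X(j),
\]
such that $\chi(ga)=a$ and $\nu_{ga}(j)=gjg^{-1}$ for $g\in\cH$ and $(j,a)\in\cJ$.
\end{enumerate}
\end{proposition}

\begin{proof}
We recall the reduction to the case of fields. On geometric fibres, (i) and (ii) hold, distinct points of $\cS$ are not conjugate, and $\cH\cdot\cS$ is the regular locus, whose complement has codimension at least two. Part (i) follows by the fibral criteria. The scheme $\{(g,a,a')\mid ga=a'\}$ is then smooth over $\cS$, hence reduced, and so it equals $\cJ$. This gives (ii). The formulae in (iii) now descend to the regular locus. They extend over its complement because the sources are normal and the targets are affine.
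\end{proof}

By density of the regular locus, $\chi$ is invariant, $\nu_X$ is a homomorphism into the centralizer of $X$, both maps commute with $\Sigma$, and
\begin{equation}\label{eq:equiv}
\nu_{gX}(j)=g\nu_X(j)g^{-1},\qquad \chi(tX)=t\star\chi(X),\qquad \nu_{tX}(t\star j)=\nu_X(j).
\end{equation}
In particular $\nu_X(j)$ commutes with the centralizer of $X$. Being equivariant for inner automorphisms, $\chi$ and $\nu$ are also defined over $F$ for the rational structure given by $\mathbf G$.

\begin{lemma}\label{lem:form}
Let $X$, $(j,a)$ and $\nu$ denote the natural maps from $\cZ$ to $\h^*$, $\cJ$ and $\cH$. Then, as differential forms on $\cZ$ relative to $\fo_L$,
\[
\langle X,\nu^{-1}d\nu\rangle=\langle a,j^{-1}dj\rangle.
\]
\end{lemma}

\begin{proof}
The scheme $\cZ$ is smooth, and the map $\cH\times\cJ\to\cZ$ given by $X=ga$ is smooth with dense image. So we may check the identity on $\cH\times\cJ$. There $\nu=gjg^{-1}$, and
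\[
\nu^{-1}d\nu=\Ad(g)\bigl(j^{-1}dj+(\Ad(j)^{-1}-1)\,g^{-1}dg\bigr).
\]
Pair this with $ga$. The second term disappears, because $j$ fixes $a$.
\end{proof}

\subsection{Points of bounded depth}

Let $Y$ be an affine $\fo_L$-scheme of finite type, with an action $\star$ of $\Gm$ and a commuting semilinear action of $\Sigma$. Put
\[
Y^r=\{y\in Y(L)^\Sigma\mid c\star y\in Y(\cO)\},
\]
and write $y\equiv y'$ if $c\star y$ and $c\star y'$ agree modulo $\m_{s+}$. Thus $\cH^r=K_o$, with $\equiv$ being congruence modulo $H_{o,s+}$. Similarly $(\h^*)^r=\h^*_{o,-r}$, with $\equiv$ being $\equiv_o$. The next form of Hensel's lemma places no condition on the denominator of $r$.

\begin{lemma}\label{lem:hensel}
Let $f:Y\to Y'$ be a smooth equivariant morphism of such schemes. If $y\in Y^r$ and $b\in(Y')^r$ satisfy $b\equiv f(y)$, then $b=f(y')$ for some $y'\in Y^r$ with $y'\equiv y$.
\end{lemma}

\begin{proof}
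Consider the graded ring $A=\bigoplus_{d\in\mathbb Z}(L\cap\m_{-rd})T^d$ and its ideals $I_t=\bigoplus_d(L\cap\m_{t-rd})T^d$. The points of $Y^r$ are the graded $\Sigma$-equivariant $\fo_L$-algebra maps $\fo_L[Y]\to A$. By finite generation, $b$ and $f(y)$ agree modulo $I_t$ for some $t>s$.

Suppose given a graded equivariant map $\fo_L[Y]\to A/I_t$ lying over $b$. Since $I_t^2\subset I_{2t}$, smoothness gives a lift to $A/I_{2t}$ lying over $b$. Its degree-preserving part is again an algebra map, as $I_t/I_{2t}$ has square zero. The graded lifts form a torsor under an $\fo_L$-module, so averaging makes the lift equivariant. Now repeat with $2t,4t,\dots$. The process converges, because each graded piece of $A$ is complete.
\end{proof}

\subsection{Parameters}

For $a\in\cS^r$, let $J_a$ be the centralizer of $a$ in $K_o$. This compact abelian group is the fibre of $\cJ^r$ over $a$. By Lemma \ref{lem:hensel} applied to $\cJ\to\cS$, the group
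\[
\tilde J_a=J_aH_{o,s+}
\]
depends only on the class $[a]$ of $a$ under $\equiv$. So does the function $\psi_a$ on $H_{o,s}$.

\begin{definition}\label{def:par}
A \emph{parameter of depth at most $r$} is a pair $([a],\theta)$, where $a\in\cS^r$ and $\theta$ is a character of $\tilde J_a$ which agrees with $\psi_a$ on $\tilde J_a\cap H_{o,s}$. These form a finite set $\cP_r$. The \emph{wild part} of $([a],\theta)$ is obtained by restricting $\theta$ to the maximal pro-$p$ subgroup of $\tilde J_a$.
\end{definition}

Given $a$, to specify $\theta$ is the same as to specify a character of $J_a$ which agrees with $\psi_a$ on $J_a\cap H_{o,s}$. The following proposition transports this structure to every point of the building of every inner form.

\begin{proposition}\label{prop:transport}
Let $x\in\B(G)$, $X\in\g^*_{x,-r}$ and $a=\chi(X)$.
\begin{enumerate}[(i)]
\item One has $a\in\cS^r$ and $\nu_X(J_a)\subset K_x$.
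\item If $j\in J_a\cap H_{o,s}$, then $\nu_X(j)\in G_{x,s}$ and $\psi_X(\nu_X(j))=\psi_a(j)$.
\item Let $X'\equiv_xX$ and $a'=\chi(X')$. Then $a'\equiv a$. If $j\in J_a$ and $j'\in J_{a'}$ satisfy $j\equiv j'$, then $n=\nu_X(j)^{-1}\nu_{X'}(j')$ lies in $G_{x,s+}$, and
\[
\psi_X(n)=\psi_a(j^{-1}j').
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Let $h$ be a frame at $x$ and put $X_0=c\,h^{-1}X\in\h^*(\cO)$. By \eqref{eq:equiv},
\[
\chi(X_0)=c\star a,\qquad \nu_{X_0}(c\star j)=h^{-1}\nu_X(j)h.
\]
Since $\chi$ and $\nu$ are defined over $\cO$, they preserve integrality and congruences. This proves everything except the two formulae.

For (ii), restrict Lemma \ref{lem:form} to the fibre of $\cZ$ over $X_0$, which is the smooth $\cO$-group $\cJ_{c\star a}$. We find that $\langle X_0,d\nu_{X_0}(w)\rangle=\langle c\star a,w\rangle$ for $w$ in its Lie algebra. Take $w=\ell(c\star j)$. By Lemma \ref{lem:log},
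\[
c\,X\bigl(\lambda(\nu_X(j))\bigr)-c\,a\bigl(\lambda(j)\bigr)\in\m_{3s},
\]
and $3s>v(c)$.

For (iii), the points $(X_0,c\star j)$ and $(X'_0,c\star j')$ of $\cZ(\cO)$ agree modulo $\m_{s+}$. As $\m_{s+}^2\subset\m_{r+}$, their difference is a tangent vector at the first point with values in $\m_{s+}/\m_{r+}$. The two sides of Lemma \ref{lem:form} take the values $c\,X(\lambda(n))$ and $c\,a(\lambda(j^{-1}j'))$ on this vector. Hence $X(\lambda(n))$ and $a(\lambda(j^{-1}j'))$ agree modulo $\fp$.
\end{proof}

\section{The parameter of a \texorpdfstring{$K$}{K}-type}

\subsection{Weil representations}

Let $(E,B)$ be a symplectic $k$-space. A \emph{Weyl system} for $E$ is a family of invertible operators satisfying
\begin{equation}\label{eq:weyl}
W(u)W(w)=\psi\bigl(\tfrac12B(u,w)\bigr)W(u+w).
\end{equation}
There is a unique irreducible one. Its space carries the Weil representation $\omega_E$ of $\mathrm{Sp}(E)$, with $\omega_E(\gamma)W(u)\omega_E(\gamma)^{-1}=W(\gamma u)$. Let $\sgn$ be the quadratic character of $k^\times$. We use two properties from \cite[\S2]{Ge}.
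\begin{enumerate}
\item[(W1)] The Weil representation of an orthogonal sum restricts to the tensor product of those of the summands.
\item[(W2)] If $I\subset E$ is isotropic, then the $W(I)$-fixed vectors form the irreducible Weyl system for $I^\perp/I$. The stabilizer of $I$ acts on them by $(\sgn\circ\det_I)\otimes\omega_{I^\perp/I}$.
\end{enumerate}

\begin{lemma}\label{lem:sign}
Let $A$ be a profinite abelian group. One can attach to each symplectic $k$-space $E$ with a continuous action of $A$ a character $\varepsilon_E:A\to\{\pm1\}$, defined in terms of the image of $A$ in $\mathrm{Sp}(E)$, which is multiplicative in orthogonal sums, is trivial if the action is trivial, and satisfies
\[
\varepsilon_E=\varepsilon_{I^\perp/I}\cdot(\sgn\circ\det\nolimits_I)
\]
for every $A$-stable isotropic subspace $I$.
\end{lemma}

\begin{proof}
For a simple $k[A]$-module $M$, let $m_E(M)$ be its multiplicity as a composition factor of $E$, and put $\delta_M=\sgn\circ\det_M$. Both are unchanged on replacing $M$ by $M^*$. If $M$ is self-dual of dimension one, then $m_E(M)$ is even, being the dimension of a non-degenerate eigenspace for the prime-to-$p$ part of $A$. Define
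\[
\varepsilon_E=\prod_{\{M,M^*\},\ M\not\simeq M^*}\delta_M^{\,m_E(M)}\ \prod_{M\simeq M^*,\ \dim M=1}\delta_M^{\,m_E(M)/2}.
\]
If $M$ is self-dual of larger dimension, then it is a finite field generated by the image of $A$, and inversion on this image is induced by a $k$-automorphism of order two. So $\det_M=1$. The formula now follows from $m_E(M)=m_{I^\perp/I}(M)+m_I(M)+m_I(M^*)$.
\end{proof}

\subsection{The construction}

Let $(x,\tau)\in\cT_r(G)$, acting on $V$, and let $X\in\g^*_{x,-r}$. Let $V_X^+$ be the $\psi_X$-eigenspace of $G_{x,s+}$. By Lemma \ref{lem:psi} it is stable under $G_{x,s}$, and the operators
\[
W(\bar g)=\psi_X(g)^{-1}\tau(g),\qquad g\in G_{x,s},
\]
on $V_X^+$ satisfy \eqref{eq:weyl} for the possibly degenerate form $B_X$. Let $R\subset E_x$ be the radical of $B_X$, and $\tilde R$ its preimage in $G_{x,s}$. Let $V_X$ be the space of $W(R)$-fixed vectors in $V_X^+$. Equivalently, $V_X$ is the $\psi_X$-eigenspace of $\tilde R$. We say that $X$ \emph{occurs} in $\tau$ if $V_X\neq0$.

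The space $V_X$ is a Weyl system for $E_x/R$. So $V_X=\omega\otimes M_X$, where $\omega=\omega_{E_x/R}$ and $M_X$ is the multiplicity space. Put
\[
S_X=\{\gamma\in K_x\mid\gamma X\equiv_xX\}.
\]
An element $\gamma\in S_X$ preserves $\psi_X$, so it preserves $V_X$ and conjugates $W(u)$ to $W(\gamma u)$. It therefore acts as $\omega(\gamma)\otimes\mu(\gamma)$, for a representation $\mu$ of $S_X$ on $M_X$. All of these objects depend only on the class of $X$ under $\equiv_x$. Note that $\tilde R\subset S_X$, and that $\mu=\psi_X$ on $\tilde R$.

\begin{lemma}\label{lem:clifford}
The space $V$ is a direct sum of spaces of the form $V_X$. The elements which occur in $\tau$ form a single $K_x$-orbit modulo $\equiv_x$. If $X$ occurs, then $\mu$ is irreducible. Induction gives a bijection from the irreducible representations of $S_XG_{x,s}$ on which $\tilde R$ acts by $\psi_X$ to the $\tau$ in which $X$ occurs, with inverse $V\mapsto V_X$.
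\end{lemma}

\begin{proof}
Apply Clifford theory twice. First use the normal subgroup $G_{x,s+}$ of $K_x$, and Lemma \ref{lem:psi}(iv). The stabilizer of its character $\psi_X$ is $S_X^+=\{\gamma\mid\gamma X-X\in\g^*_{x,-s}\}$. Next use the normal subgroup $\tilde R$ of $S_X^+$. Its eigenspaces in $V_X^+$ are the $V_{X+Y}$ with $Y\in\g^*_{x,-s}$. The elements $X$ and $X+Y$ give the same character of $\tilde R$ exactly when $Y$ vanishes on $R$. By Lemma \ref{lem:psi}(iii), this means that $X+Y\equiv_xgX$ for some $g\in G_{x,s}$. Hence the stabilizer of $\psi_X|_{\tilde R}$ in $S^+_X$ is $S_XG_{x,s}$, and the assertions follow.
\end{proof}

Through $\nu_X$, the group $J_a$ acts on $E_x/R$, where $a=\chi(X)$. Let $\varepsilon_X$ be the character of $J_a$ given by Lemma \ref{lem:sign}.

\begin{proposition}\label{prop:par}
Let $X$ occur in $\tau$, and put $a=\chi(X)$. Then $\mu\circ\nu_X$ is a multiple of a character $\vartheta_X$ of $J_a$. The pair $(a,\vartheta_X\varepsilon_X)$ defines an element $\Par_r(x,\tau)$ of $\cP_r$. It is independent of $X$, and depends only on the $G$-conjugacy class of $(x,\tau)$.
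\end{proposition}

\begin{proof}
Let $\gamma\in S_X$ and $j\in J_a$. By Proposition \ref{prop:transport}(iii), with $X'=\gamma X$ and $j'=j$, we have
\[
\gamma\nu_X(j)\gamma^{-1}=\nu_{\gamma X}(j)=\nu_X(j)n,
\]
where $n\in G_{x,s+}$ and $\mu(n)=\psi_X(n)=1$. So $\mu(\nu_X(j))$ is a scalar, by Schur's lemma.

If $j\in J_a\cap H_{o,s}$, then $\nu_X(j)$ lies in $G_{x,s}$ and fixes $X$, so it lies in $\tilde R$. Thus $\varepsilon_X(j)=1$, and $\vartheta_X(j)=\psi_a(j)$ by Proposition \ref{prop:transport}(ii). So we obtain a parameter.

By \eqref{eq:equiv}, the pair $(a,\vartheta_X\varepsilon_X)$ does not change when $(x,\tau,X)$ is conjugated by an element of $G$. By Lemma \ref{lem:clifford}, it remains to replace $X$ by $X'\equiv_xX$. For $j\equiv j'$ as in Proposition \ref{prop:transport}(iii), we get
\[
\vartheta_{X'}(j')=\vartheta_X(j)\psi_a(j^{-1}j').
\]
Moreover $j$ and $j'$ act in the same way on $E_x$. Every $j$ has such a partner $j'$, and conversely, by Lemma \ref{lem:hensel}. So $J_a$ and $J_{a'}$ have the same image in $\mathrm{Sp}(E_x/R)$, and $\varepsilon_{X'}(j')=\varepsilon_X(j)$. The two pairs therefore define the same character of $\tilde J_a=\tilde J_{a'}$.
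\end{proof}

\section{Unicity of the parameter}

This section is devoted to the proof of our main result.

\begin{theorem}[The unicity of the parameter]\label{thm:main}
Let $\pi\in\Irr_r(G)$. All $(x,\tau)\in\cT_r(G)$ which occur in $\pi$ have the same parameter.
\end{theorem}

We denote this parameter by $\Par_r(\pi)$. The essential case is that of two nearby points.

\begin{lemma}\label{lem:near}
Let $y$ be near $x$, and let $(x,\tau),(y,\tau')\in\cT_r(G)$ with $\tau'\subset\tau|_{K_y}$. Then $\Par_r(x,\tau)=\Par_r(y,\tau')$.
\end{lemma}

\begin{proof}
Let $V'\subset V$ be the two spaces, and choose $X\in\g^*_{y,-r}\subset\g^*_{x,-r}$ occurring in $\tau'$. We use primes for the objects formed at $y$. Let $E^+\subset E^0\subset E_x$ be the images of $\g_{y,s+}$ and $\g_{y,s}$. Then $E_y=E^0/E^+$ and $B_X(E^+,E^0)=0$. The space $V'_X$ lies in $V_X^+$, and $W(E^0)$ acts on it through the Weyl system formed at $y$.

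\emph{Step 1: we may assume that $X$ occurs in $\tau$.} Decompose $V_X^+$ under $W(R)$, and choose an eigenspace onto which $V'_X$ has non-zero projection. The subspace $R\cap E^0$ maps into the radical $R'$ of $E_y$, and so acts trivially on $V'_X$. The eigencharacter is therefore $\psi\circ Y$, for a linear form $Y$ on $E_x$ which vanishes on $E^0$. Such a form is represented by an element of $\g^*_{y,(-s)+}$. Replace $X$ by $X+Y$, which does not change $V'_X$. Now the projection
\[
P:V'_X\to V_X,\qquad P=|R|^{-1}\sum_{u\in R}W(u),
\]
is non-zero. It commutes with $W(E^0)$. Put $a=\chi(X)$. The group $\nu_X(J_a)$ lies in $K_y$ and fixes $X$, so it too commutes with $P$.

\emph{Step 2: the two symplectic spaces.} Let $N$ be the image of $E^0$ in $E_x/R$, and put $I=N\cap N^\perp$. Then $I$ contains the image of $E^+$, we have $N/I=E_y/R'$, and there is a $J_a$-stable orthogonal decomposition
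\[
I^\perp/I=N/I\oplus N^\perp/I.
\]
We claim that \emph{$J_a$ acts trivially on $N^\perp/I$}. Let $g\in G_{x,s}$ satisfy $B_X(\bar g,E^0)=0$. By Lemma \ref{lem:psi}(iii), the form $gX-X$ vanishes on $E^0$, so that $gX\equiv_yX$. Let $j\in J_a$ and $\gamma=\nu_X(j)$. Although $g$ need not fix $y$, we may apply Proposition \ref{prop:transport}(iii) at $y$ to $X$ and $gX$. It gives
\[
\gamma^{-1}g\gamma g^{-1}=\nu_X(j)^{-1}\nu_{gX}(j)\in G_{y,s+}.
\]
Thus $\gamma^{-1}\bar g-\bar g\in E^+$, which proves the claim.

\emph{Step 3: comparison.} The image of $P$ lies in the $W(I)$-fixed vectors of $V_X$. By (W1), (W2) and Step 2, these form, under $W(N/I)$ and $J_a$, a multiple of
\[
\vartheta_X\cdot(\sgn\circ\det\nolimits_I)\otimes\omega_{N/I}.
\]
On the other hand, $V'_X$ is a multiple of $\vartheta'_X\otimes\omega_{N/I}$. Since $W(N/I)$ acts irreducibly on $\omega_{N/I}$ and $P\neq0$, we get $\vartheta'_X=\vartheta_X\cdot(\sgn\circ\det_I)$. Lemma \ref{lem:sign} and Step 2 give $\varepsilon'_X=\varepsilon_X\cdot(\sgn\circ\det_I)$. Hence $\vartheta'_X\varepsilon'_X=\vartheta_X\varepsilon_X$.
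\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $e_\tau$ be the idempotent of $(x,\tau)$ in the Hecke algebra of $G$. We first show that, for $(x,\tau),(y,\tau')\in\cT_r(G)$,
\begin{equation}\label{eq:orth}
e_\tau e_{\tau'}\neq0\quad\Longrightarrow\quad\Par_r(x,\tau)=\Par_r(y,\tau').
\end{equation}
By compactness, there are points $x=z_0,z_1,\dots,z_n=y$, in order along $[x,y]$, such that of any two consecutive points one is near the other. Let $e_z$ be the idempotent of $G_{z,r+}$. It is the sum of the idempotents of the $K$-types at $z$ of depth at most $r$. By \eqref{eq:convex} we have $e_{z_i}e_y=e_{z_i}e_{z_{i+1}}e_y$, and so
\[
e_\tau e_{\tau'}=e_\tau e_{z_1}\cdots e_{z_{n-1}}e_{\tau'}.
\]
If this is non-zero, then there are $(z_i,\tau_i)\in\cT_r(G)$, with $\tau_0=\tau$ and $\tau_n=\tau'$, such that every $e_{\tau_i}e_{\tau_{i+1}}$ is non-zero. The two groups involved are nested, so one of $\tau_i,\tau_{i+1}$ is contained in the other. Lemma \ref{lem:near} now gives \eqref{eq:orth}.

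If both $K$-types occur in $\pi$, then the translates of $e_{\tau'}\pi$ span $\pi$. So $e_\tau e_{\tau''}\neq0$ for some $G$-conjugate $\tau''$ of $\tau'$, and the theorem follows.
\end{proof}

\begin{corollary}
The map $\Par_r:\Irr_r(G)\to\cP_r$ is constant on Bernstein components. Hence it partitions the components of depth at most $r$ into finite sets $\mathfrak S_\Theta$, for $\Theta\in\cP_r$, and every $K$-type with parameter $\Theta$ is $\mathfrak S_\Theta$-typical: it occurs only in irreducible representations belonging to $\mathfrak S_\Theta$.
\end{corollary}

\begin{proof}
The representations generated by their $K$-types of depth at most $r$ form a product of finitely many Bernstein blocks; see \cite{BKV}. For $V$ in this category, let $V_\Theta$ be the subrepresentation generated by the $K$-types with parameter $\Theta$. By \eqref{eq:orth}, it contains no $K$-type with another parameter. So $V=\bigoplus_\Theta V_\Theta$, functorially in $V$. The result follows because Bernstein blocks are indecomposable.
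\end{proof}

\section{Generic \texorpdfstring{$K$}{K}-types}

We now take $G=H$, and show that Theorem \ref{thm:main} is sharp. Put $U_o=U\cap K_o$ and $U_t=U\cap H_{o,t}$. Say that $(o,\tau)\in\cT_r(H)$ is \emph{generic} if $\tau$ contains $\xi|_{U_o}$.

\begin{theorem}[The unicity of generic $K$-types]\label{thm:generic}
\begin{enumerate}[(i)]
\item For each $\Theta\in\cP_r$ there is a unique generic $(o,\tau_\Theta)\in\cT_r(H)$ with parameter $\Theta$.
\item A $\xi$-generic $\pi\in\Irr_r(H)$ contains $\tau_\Theta$ if and only if $\Par_r(\pi)=\Theta$. Every $\Theta$ arises from such a $\pi$.
\item For $\xi$-generic $\pi,\pi'\in\Irr_r(H)$, the following are equivalent:
\begin{enumerate}[(a)]
\item $\Par_r(\pi)=\Par_r(\pi')$;
\item some element of $\cT_r(H)$ occurs in both $\pi$ and $\pi'$;
\item $\pi$ and $\pi'$ are joined by a chain of irreducible representations, not necessarily generic, in which consecutive terms share an element of $\cT_r(H)$.
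\end{enumerate}
\end{enumerate}
\end{theorem}

We use a chart $\lambda$ which is equivariant for the pinned torus. By considering weights, it maps $U_t$ onto $\fu_t=\fu\cap\h_{o,t}$ for $t>0$. Lemma \ref{lem:log}, applied to $e:\cU\to\mathbb G_a$, shows that
\begin{equation}\label{eq:xi}
\psi_X=\xi\ \text{ on }U_s,\qquad\text{for all }X\in\h^*_{o,-r}\text{ with }X|_\fu=e|_\fu.
\end{equation}
In particular, $\xi$ is trivial on $U_{r+}$.

\begin{lemma}\label{lem:slice}
The map $\Par_r$ restricts to a bijection onto $\cP_r$ from the set of $(o,\tau)\in\cT_r(H)$ in which some $a\in\cS^r$ occurs.
\end{lemma}

\begin{proof}
For $a\in\cS^r$, the map $\nu_a$ is the inclusion of $J_a$ in $K_o$. We claim that $S_a=\tilde J_a$. If $\gamma a\equiv a$, then Lemma \ref{lem:hensel}, applied to $\cH\times\cS\to\h^*$ at $(1,a)$, gives $\gamma a=na'$ with $n\in H_{o,s+}$ and $a'\in\cS^r$. Applying $\chi$ shows that $a'=a$, so $n^{-1}\gamma\in J_a$, as claimed.

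So $S_aH_{o,s}=J_aH_{o,s}$, and $M_a$ is one-dimensional whenever $a$ occurs in $\tau$. If $\tau$ has parameter $([a],\theta)$, then $V_a$ is the representation
\begin{equation}\label{eq:sigma}
jg\longmapsto\theta(j)\varepsilon_a(j)\,\omega(j)\,\psi_a(g)W(\bar g),\qquad j\in J_a,\ g\in H_{o,s},
\end{equation}
and $\tau$ is induced from it. Whether $a$ occurs depends only on $[a]$, so this proves injectivity.

Conversely, let $([a],\theta)\in\cP_r$. The group $J_a\cap H_{o,s}$ lies in $\tilde R$ and acts trivially on $E_o$, and $\theta=\psi_a$ on it. So \eqref{eq:sigma} is a well-defined irreducible representation. By Lemma \ref{lem:clifford}, it induces a $K$-type with parameter $([a],\theta)$.
\end{proof}

\begin{lemma}\label{lem:gg}
A $K$-type $(o,\tau)\in\cT_r(H)$ is generic if and only if some $a\in\cS^r$ occurs in $\tau$.
\end{lemma}

\begin{proof}
Let $D=\fu_s/\fu_{s+}\subset E_o$. Suppose that $\tau$ is generic. The spaces $V_X$ are stable under $H_{o,s}$, so one of them contains a non-zero $\xi$-eigenvector $w$ for $U_s$. By \eqref{eq:xi},
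\[
W(\bar u)w=\psi\bigl((e-X)(\lambda(u))\bigr)w,\qquad u\in U_s.
\]
Hence $e-X$ induces a linear form on $D$ which vanishes on $D\cap R$. Extend it to a form $Y$ on $E_o$ which vanishes on $R$. Then $V_{X+Y}=V_X$, so we may replace $X$ by $X+Y$ and assume that $(e-X)(\fu_s)\subset\fp$. The triangular decomposition of $\h$ respects the filtration. So, after changing $X$ within its class under $\equiv_o$, we have $X\in(e+\fu^\perp)^r$. By Proposition \ref{prop:kostant}(i), $X=ua$ with $u\in U_o$ and $a\in\cS^r$. Thus $a$ occurs in $\tau$.

Conversely, suppose that $a$ occurs. An element $u$ of $U_o\cap J_aH_{o,s}$ satisfies $ua-a\in\h^*_{o,-s}$. That is, $c\star(ua)$ and $c\star a$ agree modulo $\m_s$. By Proposition \ref{prop:kostant}(i), this forces $u\in U_s$. So $\tau|_{U_o}$ contains $\Ind_{U_s}^{U_o}V_a$, by Mackey's formula. Since $a$ vanishes on $[\fu,\fu]$, the subspace $D$ is isotropic, and $V_a$ has a non-zero $W(D)$-fixed vector. By \eqref{eq:xi}, the group $U_s$ acts on this vector by $\xi$. Frobenius reciprocity shows that $\tau$ is generic.
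\end{proof}

\begin{lemma}\label{lem:whit}
Every $\xi$-generic $\pi\in\Irr_r(H)$ contains a generic element of $\cT_r(H)$.
\end{lemma}

\begin{proof}
Let $\Lambda\neq0$ be a Whittaker functional. The spaces $\pi^{H_{y,r+}}$ span $\pi$, and every point of $\B(H)$ is a $U$-translate of a point of the standard apartment. So there are a point $y$ of that apartment and a vector $w\in\pi^{H_{y,r+}}$ with $\Lambda(w)\neq0$. In particular, $\xi$ is trivial on $U\cap H_{y,r+}$.

Let $\alpha$ be a simple relative root. On the intersection of its root group with $\cH(\fo_L)$, the map $e$ has the same image as the trace from the ring of integers of a tame extension. So $\xi$ is non-trivial there, and it follows that $\alpha(y-o_0)\leq r=\alpha(o-o_0)$. Consequently $B^-\cap H_{o,r+}\subset H_{y,r+}$, where $B^-$ is the opposite Borel subgroup.

Extend $\xi$ to the group $Q=U_oH_{o,r+}=U_o(B^-\cap H_{o,r+})$, trivially on $H_{o,r+}$. The projection of $w$ to the $\xi$-eigenspace of $Q$ is
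\[
w'=\int_{U_o}\xi(u)^{-1}\pi(u)w\,du,
\]
for the normalized measure. As $\Lambda(w')=\Lambda(w)$, it is non-zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:generic}]
Part (i) is Lemmas \ref{lem:slice} and \ref{lem:gg}. The first assertion of (ii) follows from (i), Lemma \ref{lem:whit} and Theorem \ref{thm:main}. For the second, $\tau_\Theta$ occurs in $\Ind_{U_o}^{K_o}\xi\subset L^2(U\backslash H,\xi)$. This space is a direct integral of $\xi$-generic irreducible unitary representations \cite{De}, so one of these contains $\tau_\Theta$. In (iii), (a) implies (b) by (ii), (b) implies (c) trivially, and (c) implies (a) by Theorem \ref{thm:main}.
\end{proof}

\begin{corollary}[Lusztig series over finite local rings]
Let $\mathcal G$ be a reductive $\fo$-group whose generic fibre satisfies Hypothesis \ref{hyp}, and let $n\geq2$. The irreducible representations of $\mathcal G(\fo/\fp^n)$ are partitioned into series indexed by $\cP_{n-1}$. Up to isomorphism, each series contains exactly one constituent of the Gelfand--Graev representation. Any two which occur in the same irreducible representation of $\mathcal G(F)$ lie in the same series.
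\end{corollary}

\begin{proof}
Take $r=n-1$, with $L/F$ unramified and $\cH=\mathcal G_{\fo_L}$. Let $\varpi$ be a uniformizer of $F$. Conjugation by $\eta(\varpi^r)$ identifies $K_o/H_{o,r+}$ with $\mathcal G(\fo/\fp^n)$. It carries $\xi$ to the non-degenerate character $u\mapsto\psi(\varpi^{-r}e(u))$, from which the Gelfand--Graev representation is induced. Now apply Theorems \ref{thm:main} and \ref{thm:generic}(i).
\end{proof}

\section{The inertial Langlands correspondence}

We return to an arbitrary inner form $G$, and assume that $p$ does not divide the order of the absolute Weyl group. By Fintzen's theorem \cite{Fi}, every irreducible representation $\pi$ of $G$ contains a type of Kim and Yu \cite{KY,Yu}. We need only the following part of its structure.

There are tame twisted Levi subgroups $G^0\subsetneq\dots\subsetneq G^d=G$, a point $x\in\B(G^0)$, and numbers $r_0<\dots<r_{d-1}\leq r_d$, where $r_d$ is the depth of $\pi$. There are characters $\phi_i$ of $G^i$ of depth at most $r_i$, and for $i<d$ the character $\phi_i$ is $G^{i+1}$-generic of depth $r_i>0$. Finally, $\pi$ has a non-zero vector $w$ on which
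\[
K_+=G^0_{x,0+}G^1_{x,(r_0/2)+}\cdots G^d_{x,(r_{d-1}/2)+}
\]
acts by $\prod_i\hat\phi_i$. Here $\hat\phi_i$ agrees with $\phi_i$ on $G^i_{x,0+}$. On $G_{x,(r_i/2)+}$, it corresponds under the Moy--Prasad isomorphism to a character which is trivial on the root spaces outside $\g^i$.

Choose a tame maximal torus $T$ of $G^0$ whose apartment over a splitting field contains $x$, and put $\phi=\prod_i\phi_i|_T$. Restricting the Langlands parameter of $\phi$ to the wild inertia group gives a conjugacy class of homomorphisms
\[
\varphi:I_F^+\longrightarrow\hat{\mathbf T}\subset\hat{\mathbf G}.
\]
This is the \emph{wild inertial parameter}. For regular supercuspidal representations it is the restriction of Kaletha's parameter \cite{Ka}; for the general case, compare \cite{DF}. We identify $\ft^*$ with the $\mathbf T$-fixed part of $\g^*$.

\begin{theorem}[The inertial Langlands correspondence]\label{thm:galois}
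Let $\pi\in\Irr_r(G)$, with $(T,\phi)$ as above. Choose any $\Gamma\in\ft^*_{-r}$ such that $\phi=\psi_\Gamma$ on $T_s$, and put $a=\chi(\Gamma)$.
\begin{enumerate}[(i)]
\item One has $\Par_r(\pi)=([a],\theta)$, where $\theta=\phi\circ\nu_\Gamma$ on the pro-$p$ part $J_a^+$ of $J_a$.
\item Two representations of depth at most $r$, of the same or of different inner forms, whose wild inertial parameters are conjugate have parameters with the same wild part.
\item If $\pi$ has depth less than $r$, then the prime-to-$p$ part of $J_a$ is central, and $\theta$ agrees on it with the central character of $\pi$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Let $D^i$ be the torus $\mathbf G^i/\mathbf G^i_{\mathrm{der}}$. By \cite[\S3.5]{Ka}, the restriction of $\phi_i$ to $G^i_{x,0+}$ is inflated from a character of $D^i_{0+}$ of depth at most $r_i$. By Lemma \ref{lem:log}, applied to $D^i$ and to $\mathbf G^i\to D^i$, there is a $\Gamma_i\in\Lie(D^i)^*_{-r_i}\subset\ft^*$ with $\phi_i=\psi_{\Gamma_i}$ on $G^i_{x,s}$. Then $\hat\phi_i=\psi_{\Gamma_i}$ on $G_{x,s}\cap G_{x,(r_i/2)+}$ as well. We have $\Gamma\equiv_x\sum_i\Gamma_i$, as both represent $\phi$ on $T_s$.

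If $d=0$ or $r_{d-1}<r$, then $B_\Gamma=0$ and $\tilde R=G_{x,s}$. Otherwise $B_\Gamma=B_{\Gamma_{d-1}}$, and genericity gives $\tilde R=G^{d-1}_{x,s}G_{x,s+}$; see \cite[\S11]{Yu}. In both cases $\tilde R\subset K_+$, and $\tilde R$ acts on $w$ by $\psi_\Gamma$. Replacing $w$ by a non-zero component in an irreducible $K_x$-summand of $\pi^{G_{x,r+}}$, we may assume that $w\in V_\Gamma$ for some $(x,\tau)\in\cT_r(G)$.

Let $j\in J_a^+$ and $\gamma=\nu_\Gamma(j)$. As $\mathbf T$ centralizes $\Gamma$, it commutes with $\gamma$, and so $\gamma\in T$. Being topologically unipotent, $\gamma$ lies in $T_{0+}$. It therefore acts trivially on $E_x$, and acts on $w$ by $\phi(\gamma)$. So $\theta(j)=\phi(\gamma)$.

(ii) Let $(T',\phi')$ belong to the second representation, and let $L$ split $T$ and $T'$. Put $\phi_L=\phi\circ N_{L/F}$ on $\mathbf T(L)_{0+}$, and define $\phi'_L$ likewise. By class field theory, $\phi_L$ and the map $I_F^+\to\hat{\mathbf T}$ determine each other. Two homomorphisms into $\hat{\mathbf T}$ which are conjugate in $\hat{\mathbf G}$ are conjugate under the Weyl group. So some $g\in\cH(L)$ carries $(\mathbf T,\phi_L)$ to $(\mathbf T',\phi'_L)$.

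Let $W_\phi$ be the stabilizer of $\phi_L$ in the absolute Weyl group of $\mathbf T$. It is stable under $\Sigma$, and has order prime to $p$. Since $\phi_L$ and $\phi'_L$ are Galois-invariant, the isomorphism $\Ad(g):\mathbf T\to\mathbf T'$ commutes with each element of $\Sigma$ up to an element of $W_\phi$. It is therefore Galois-equivariant on $W_\phi$-fixed points.

On $\mathbf T(L)_s$ we have $\phi_L=\psi\circ\Tr_{L/F}\circ\Gamma\circ\lambda$. So $W_\phi$ fixes $\Gamma$ modulo $\ft^*(L)_{(-s)+}$, and we may replace $\Gamma$ by its mean over $W_\phi$. Then $\Gamma'=g\Gamma$ is rational and $\chi(\Gamma')=a$. It represents $\phi'$ on $T'_s$, because tame norms are surjective on filtration subgroups of positive depth.

Let $j\in J_a^+$. The element $\gamma=\nu_\Gamma(j)$ commutes with the centralizer of $\Gamma$, and so is fixed by $W_\phi$. Write $\gamma=N_{L/F}(\delta)$ with $\delta\in\mathbf T(L)_{0+}$. Taking the mean over $W_\phi$ in this abelian pro-$p$ group, we may assume that $\delta$ is fixed by $W_\phi$. Then $\nu_{\Gamma'}(j)=g\gamma g^{-1}=N_{L/F}(g\delta g^{-1})$, and
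\[
\phi'(\nu_{\Gamma'}(j))=\phi'_L(g\delta g^{-1})=\phi_L(\delta)=\phi(\nu_\Gamma(j)).
\]
Now apply (i) to both representations.

(iii) Here $\Gamma\in\ft^*_{(-r)+}$, so $c\star a$ reduces modulo $\m_{0+}$ to the regular nilpotent element $\chi(0)=e$. The centralizer of $e$ in the adjoint group is unipotent. So if $j\in J_a$ has order prime to $p$, then the image of $c\star j$ in the adjoint group reduces to $1$, and hence is $1$. Thus $j$ is central. We have $\nu_X(j)=j$ for regular $X$, and so for all $X$. This element acts trivially on $E_x$, and acts on $\pi$ by the central character.
\end{proof}

\begin{remarks}
\begin{enumerate}[(i)]
\item For $\mathbf{GL}_N$, we may regard $a$ as the characteristic polynomial of $X$. Then $J_a$ is the unit group of the order $\{\sum_{i<N}b_iT^i\mid v(b_i)\geq ir\}$ in $F[T]/(a)$, and $\nu_X(j)=j(X)$.
\item The reduction of $c\star a$ modulo $\m_{0+}$ is the invariant of \cite{BhC,CDT}, which describes $\varphi$ on the $r$th ramification group. The parameter in $\cP_r$ is much finer. For instance, if $c\Gamma$ has regular reduction, then $\nu_\Gamma$ identifies $J_a$ with the maximal compact subgroup of $T$, and $\theta$ recovers $\phi$ on the whole of $T_{0+}$.
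\item Theorems \ref{thm:main} and \ref{thm:generic} use no construction of supercuspidal representations. By \cite[Theorem 1.1]{Nie}, a supercuspidal representation of depth at most $r$ is induced from a representation trivial on some $G_{x,r+}$. Its parameter can thus be read from its inducing datum, even when that datum is wild.
\item The comparison with the Galois side is less complete than the rest of the paper. When $\pi$ has depth exactly $r$, we have not matched the prime-to-$p$ part of $\theta$ with the Langlands parameter; this would require comparing $\varepsilon_X$ with the rectifying characters of \cite{FKS,Ka}. When $p$ divides the order of the Weyl group, we make no such comparison. Our method does not treat $p=2$ or bad primes.
\end{enumerate}
\end{remarks}

\begin{thebibliography}{BKV}

\bibitem[BG]{BG} D. Ben-Zvi and S. Gunningham, \emph{Symmetries of categorical representations and the quantum Ng\^o action}, preprint, 2017.

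\bibitem[BKV]{BKV} R. Bezrukavnikov, D. Kazhdan and Y. Varshavsky, \emph{On the depth $r$ Bernstein projector}, Selecta Math. 22 (2016); arXiv:1504.01353.

\bibitem[BhC]{BhC} S. Bhattacharya and T.-H. Chen, \emph{A description of the integral depth-$r$ Bernstein center}, arXiv:2407.15128; \emph{A description of the depth-$r$ Bernstein center for rational depths}, arXiv:2510.07845.

\bibitem[BoC]{BoC} A. Bouthier and K. \v Cesnavi\v cius, \emph{Torsors on loop groups and the Hitchin fibration}, Ann. Sci. \'Ec. Norm. Sup\'er. 55 (2022).

\bibitem[CDT]{CDT} T.-H. Chen, S. DeBacker and C.-C. Tsai, \emph{Langlands parameters for Moy--Prasad types}, arXiv:2509.07780.

\bibitem[DF]{DF} J.-F. Dat and J. Fintzen, \emph{Parametrization and reduction to depth zero of $\overline{\mathbb Z}[\frac1p]$-blocks of tame $p$-adic groups}, arXiv:2602.12333.

\bibitem[DS]{DS} S. DeBacker and L. Spice, \emph{Stability of character sums for positive-depth, supercuspidal representations}, J. Reine Angew. Math. 742 (2018).

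\bibitem[DL]{DL} P. Deligne and G. Lusztig, \emph{Representations of reductive groups over finite fields}, Ann. of Math. 103 (1976).

\bibitem[De]{De} P. Delorme, \emph{Formule de Plancherel pour les fonctions de Whittaker sur un groupe r\'eductif $p$-adique}, Ann. Inst. Fourier 63 (2013).

\bibitem[Fi]{Fi} J. Fintzen, \emph{Types for tame $p$-adic groups}, Ann. of Math. 193 (2021), 303--346.

\bibitem[FKS]{FKS} J. Fintzen, T. Kaletha and L. Spice, \emph{A twisted Yu construction, Harish-Chandra characters, and endoscopy}, Duke Math. J. 172 (2023).

\bibitem[Ge]{Ge} P. G\'erardin, \emph{Weil representations associated to finite fields}, J. Algebra 46 (1977), 54--101.

\bibitem[Hi]{Hill} G. Hill, \emph{Regular elements and regular characters of $\mathrm{GL}_n(\mathcal O)$}, J. Algebra 174 (1995).

\bibitem[Ho]{Ho} R. Howe, \emph{Kirillov theory for compact $p$-adic groups}, Pacific J. Math. 73 (1977).

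\bibitem[Ka]{Ka} T. Kaletha, \emph{Regular supercuspidal representations}, J. Amer. Math. Soc. 32 (2019).

\bibitem[KP]{KP} T. Kaletha and G. Prasad, \emph{Bruhat--Tits theory: a new approach}, Cambridge University Press, 2023.

\bibitem[KY]{KY} J.-L. Kim and J.-K. Yu, \emph{Construction of tame types}, in Representation theory, number theory, and invariant theory, Progr. Math. 323, 2017.

\bibitem[KOS]{KOS} R. Krakovski, U. Onn and P. Singla, \emph{Regular characters of groups of type $\mathsf A_n$ over discrete valuation rings}, J. Algebra 496 (2018).

\bibitem[La]{La} P. Latham, \emph{The unicity of types for depth-zero supercuspidal representations}, arXiv:1606.01691.

\bibitem[LN1]{LN1} P. Latham and M. Nevins, \emph{On the unicity of types for tame toral supercuspidal representations}, arXiv:1801.06721.

\bibitem[LN2]{LN2} P. Latham and M. Nevins, \emph{Typical representations via fixed point sets in Bruhat--Tits buildings}, Represent. Theory 25 (2021), 1021--1048.

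\bibitem[MP]{MP} A. Moy and G. Prasad, \emph{Unrefined minimal $K$-types for $p$-adic groups}, Invent. Math. 116 (1994).

\bibitem[Ng]{Ngo} B. C. Ng\^o, \emph{Le lemme fondamental pour les alg\`ebres de Lie}, Publ. Math. IH\'ES 111 (2010).

\bibitem[Ni]{Nie} S. Nie, \emph{Types for reductive $p$-adic groups}, arXiv:2612.43284.

\bibitem[PS]{PS} S. P. Patel and P. Singla, \emph{A multiplicity one theorem for groups of type $A_n$ over discrete valuation rings}, Proc. Amer. Math. Soc. 150 (2022).

\bibitem[Ri]{Ri} S. Riche, \emph{Kostant section, universal centralizer, and a modular derived Satake equivalence}, Math. Z. 286 (2017); arXiv:1411.3112.

\bibitem[Ro]{Ro} F. Rodier, \emph{Mod\`ele de Whittaker et caract\`eres de repr\'esentations}, in Lecture Notes in Math. 466, 1975.

\bibitem[SS]{SS} A. Stasinski and S. Stevens, \emph{The regular representations of $\mathrm{GL}_N$ over finite local principal ideal rings}, Bull. Lond. Math. Soc. 49 (2017).

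\bibitem[Ta]{Ta} K. Takase, \emph{Regular irreducible characters of a hyperspecial compact group}, arXiv:1701.06127.

\bibitem[Yu]{Yu} J.-K. Yu, \emph{Construction of tame supercuspidal representations}, J. Amer. Math. Soc. 14 (2001).

\bibitem[Yun]{Yun} Z. Yun, \emph{Global Springer theory}, Adv. Math. 228 (2011).

\end{thebibliography}
\end{document}
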